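# The price of an unknown horizon in prediction with expert advice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_n$ be the infimum of the constants $A$ for which some learner with $n$ experts has regret at most $A\sqrt t$ at every time $t$. Let $F_n$ be the corresponding constant for a long, known horizon. We prove
$$A_n^2=\tfrac12\ln n+\tfrac12\ln\ln n+O(1),\qquad F_n^2=\tfrac12\ln n-\tfrac14\ln\ln n+O(1),$$
and that $A_n>F_n$ for every $n\ge2$. In particular, for large $n$ no learner attains the classical bound $\sqrt{(t/2)\ln n}$ at all times. Our learner is explicit and is exactly minimax for two experts. A variant attains the optimal leading constant for quantile regret, at all times and all quantiles simultaneously.

## 1. Introduction

In round $t$ a learner chooses a probability vector $p_t$ on $n\ge 2$ experts and then sees losses $\ell_t\in[0,1]^n$. Its regret against a probability vector $q$ is
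$$\mathrm{Reg}_t(q)=\sum_{s\le t}\langle p_s-q,\ell_s\rangle ,$$
and $\mathrm{Reg}_t=\max_q\mathrm{Reg}_t(q)$. Define
$$A_n=\inf_{\text{learners}}\ \sup_{t\ge1}\ \sup_{\ell}\frac{\mathrm{Reg}_t}{\sqrt t},\qquad F_n=\limsup_{T\to\infty}\ \inf_{\text{learners}}\ \sup_\ell\frac{\mathrm{Reg}_T}{\sqrt T}.$$
The problem of determining $A_n$ and comparing it with $F_n$ was studied by Luo and Schapire [11] and by Harvey, Liaw, Perkins and Randhawa [7].

### Previous results

- **Known horizon.** Exponential weights gives $F_n^2\le\frac12\ln n$, and this is tight to leading order [4].
- **Two experts.** Cover [6] showed $F_2=1/\sqrt{2\pi}$, and Luo and Schapire [11] showed $A_2>F_2$. Harvey et al. [7] proved $A_2=\gamma/2$, where $\gamma\approx1.3069$ is the positive root of the function $U$ defined below.
- **Many experts.** The standard bound is $A_n\le\sqrt{\ln n}$ [2, Theorem 2.4]. It was conjectured in [7] that $A_n^2\sim\frac12\ln n$, and [8, 9] gave evidence for this. Cai, Gupta, Jiang, Liaw, Mehta, Velegkas and Wang [3] recently proved the conjecture, with the bound
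$$A_n^2\le\tfrac12\ln n+O\big(\sqrt{\ln n\,\ln\ln n}\big).$$
They note that, for large $n$, no lower bound exceeding the fixed-horizon value is known. It thus remained open whether an unknown horizon costs anything when there are many experts.
- **Quantile regret.** For regret against the top $\varepsilon$-fraction of experts [5], the best leading term I know of is $\sqrt{2t\ln(1/\varepsilon)}$ [8, 15]. The lower bound of [12] has leading term $\sqrt{(t/2)\ln(1/\varepsilon)}$, which is smaller by a factor of two.

### New results

Put
$$I(z)=\int_0^ze^{y^2/2}\,dy,\qquad U(z)=zI(z)-e^{z^2/2}=-1+\sum_{k\ge1}\frac{(z^2/2)^k}{k!\,(2k-1)}.$$
Then $U'=I$. Let $b_n$ be the unique positive solution of
$$U(b)+(n-1)\,U\!\Big(\frac b{n-1}\Big)=0. \tag{1}$$

**Theorem 1.** As $n\to\infty$, $A_n^2=\frac12\ln n+\frac12\ln\ln n+O(1)$. More precisely:

(a) For every $n\ge2$, an explicit learner has $\mathrm{Reg}_t\le\frac12b_n\sqrt t$ for all $t\ge1$. Moreover $\frac12b_n<\sqrt{\ln n}$ for every $n\ge 2$, and $\frac14b_n^2=\frac12\ln(2n\ln n)+o(1)$.

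(b) There is an absolute constant $C$ such that the following holds for all large $n$. For every learner and every $t_0$, there are a time $t\ge t_0$ and losses in $\{0,1\}^n$ with
$$\mathrm{Reg}_t\ge\sqrt{\tfrac t2\,(\ln n+\ln\ln n-C)}.$$

For $n=2$, part (a) recovers the optimal constant $\gamma/2$. For $n=3$ it gives $A_3<0.887$, whereas $\sqrt{\ln3}\approx1.048$.

**Theorem 2.** For every $n\ge2$ we have $A_n>F_n$. As $n\to\infty$, $F_n^2=\frac12\ln n-\frac14\ln\ln n+O(1)$, and hence
$$\frac{A_n}{F_n}=1+\frac{3\ln\ln n+O(1)}{4\ln n}.$$

**Theorem 3.** For every prior $\pi$ with full support and every $c>0$, an explicit learner satisfies
$$\mathrm{Reg}_t(q)\le\sqrt{\tfrac t2\big(\mathrm{KL}(q\|\pi)+\ln(1+c^{-2})\big)}+c\sqrt t$$
for all $t$ and all $q$ simultaneously.

Take $\pi$ uniform, $c=1$, and $q$ uniform on the best $\lceil\varepsilon n\rceil$ experts. The $\varepsilon$-quantile regret is then at most $\sqrt{(t/2)\ln(2/\varepsilon)}+\sqrt t$. This matches the leading constant in the lower bound of [12].

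### Method and credit

Koning and van Meer [10] turn a terminal test into a sequential test by taking its conditional expectations under the null hypothesis. They also show that the current value of such a test can serve as the significance level of a follow-up test.

We use the first idea for a known horizon, where the learner's weights are induced sequential tests, one per expert, with a common critical value that is recalibrated in every round. For an unknown horizon, the adversary lets a sequential test decide whether the game continues. Its experts inherit the value of that test and use it as a head start in tests of their own, which resembles the second idea.

Several other ingredients have earlier sources:

- Backward-induced potentials go back to [6] and to drifting games [14].
- The function $U$, discrete-derivative weights, and stopping-time lower bounds appear in [7]. The function $U$ is also used in [8, 9, 15].
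- Normalizing weights by a common shift is familiar from [1, 12].
- Mixtures of likelihood ratios are classical [13].

Apart from textbook facts, the proofs below are self-contained.

**Notation.** We work with gains $x_t=\mathbf 1-2\ell_t\in[-1,1]^n$ and write
$$G_t=\sum_{s\le t}x_s,\qquad H_t=\sum_{s\le t}\langle p_s,x_s\rangle,\qquad R_t=\max_iG_{t,i}-H_t=2\,\mathrm{Reg}_t .$$
Throughout, $Z$ is standard normal, with density $\varphi$ and distribution function $\Phi$.

## 2. From one-dimensional supermartingales to learners

A *step* is a random variable $\zeta=\epsilon-\mathbb E\epsilon$, where $\epsilon$ takes values in $\{-1,1\}$ and may be biased. A step satisfies $\mathbb E\zeta=0$, $\mathbb E\zeta^2\le1$ and $|\zeta|\le2$. By Hoeffding's lemma, $\mathbb Ee^{\eta\zeta}\le e^{\eta^2/2}$ for all real $\eta$.

Fix $w_1,\dots,w_n>0$. Let $f_0:\mathbb R\to\mathbb R\cup\{+\infty\}$. For $t\ge1$, let $f_t:\mathbb R\to\mathbb R$ be convex, nondecreasing and continuously differentiable, with $f_t'(-\infty)=0$ and $f_t'(+\infty)\sum_iw_i>1$. Assume that
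$$\mathbb Ef_t(z+\zeta)\le f_{t-1}(z)\quad\text{for every }z\text{ and every step }\zeta. \tag{2}$$
Define
$$\Psi_t(G)=\inf_{m\in\mathbb R}\Big\{m+\sum_iw_if_t(G_i-m)\Big\}.$$

**The learner.** In round $t$, with $G=G_{t-1}$, play
$$p_{t,i}=\frac{w_i}2\big(f_t(G_i-m+1)-f_t(G_i-m-1)\big),$$
where $m$ is chosen so that these nonnegative numbers sum to one. Such an $m$ exists by continuity and the assumptions on $f_t'(\pm\infty)$. It can be found by a one-dimensional monotone search.

**Lemma 4.** For every $x\in[-1,1]^n$,
$$\Psi_t(G+x)\le\Psi_{t-1}(G)+\langle p_t,x\rangle.$$

*Proof.* Let $\Lambda(y)=y+\sum_iw_if_t(G_i-y)$, which is convex. The condition $\sum_ip_{t,i}=1$ says that $\Lambda(m-1)=\Lambda(m+1)$. Call this common value $\Lambda^*$. Bounding $f_t$ by its chord on each interval $[G_i-m-1,\,G_i-m+1]$ gives
$$\Psi_t(G+x)\le m+\sum_iw_if_t(G_i-m+x_i)\le\Lambda^*+\langle p_t,x\rangle .$$

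By convexity, $\Lambda'(m-1)\le0\le\Lambda'(m+1)$. So there is a $\{-1,1\}$-valued random variable $\epsilon$ with $\mathbb E\Lambda'(m-\epsilon)=0$. The convex function $y\mapsto\mathbb E\Lambda(y-\epsilon)$ is then minimized at $y=m$, where it equals $\Lambda^*$. Put $\zeta=\epsilon-\mathbb E\epsilon$. For every $y$,
$$\Lambda^*\le\mathbb E\Lambda(y-\zeta)=y+\sum_iw_i\,\mathbb Ef_t(G_i-y+\zeta)\le y+\sum_iw_if_{t-1}(G_i-y).$$
Hence $\Lambda^*\le\Psi_{t-1}(G)$. ∎

## 3. A known horizon: proof of Theorem 2

### 3.1 The learner induced by the z-test

Fix $T$. For $0\le t\le T$ set $\sigma_t=\sqrt{T+1-t}$ and
$$u_t(z)=\mathbb E(z+\sigma_tZ)_+,\qquad f_t=u_t+\sum_{s=t+1}^T\sigma_s^{-2},\qquad w_i=1.$$
The derivative $f_t'(z)=\Phi(z/\sigma_t)$ is the induced sequential $z$-test of [10].

We check (2). We have $u_t''\ge0$ and $|u_t'''|\le\sigma_t^{-2}$, and both $\mathbb E|\zeta|^3$ and $\mathbb E|Z|^3$ are at most $2$. Taylor's theorem gives
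$$\mathbb Eu_t(z+\zeta)\le u_t(z)+\tfrac12u_t''(z)+\tfrac13\sigma_t^{-2}\le\mathbb Eu_t(z+Z)+\tfrac23\sigma_t^{-2}.$$
Since $\mathbb Eu_t(z+Z)=u_{t-1}(z)$, condition (2) follows.

Also $f_T(z)\ge z_+$, so $\Psi_T(G)\ge\max_iG_i$. Summing Lemma 4 therefore shows the following. If this learner is started from any vector $G$ and plays $T$ rounds, then the largest final coordinate minus the learner's gain in those rounds is at most
$$\inf_m\Big\{m+\sum_i\mathbb E\big(G_i-m+\sqrt{T+1}\,Z\big)_+\Big\}+n(1+\ln T). \tag{3}$$

### 3.2 The expansion of $F_n$

Let $n\ge3$ and $z_n=\Phi^{-1}(1-1/n)$. In (3), take $G=0$ and $m=z_n\sqrt{T+1}$, so that each expert is tested at level $1/n$. Together with Mills' inequality this gives
$$2F_n\le z_n+n\,\mathbb E(Z-z_n)_+=n\varphi(z_n)\le z_n+1/z_n .$$

For the converse we use the classical adversary with independent fair signs. By the central limit theorem, $2F_n\ge\mathbb EM$, where $M$ is the maximum of $n$ independent standard normals. Since $\ln\Phi$ is concave and $\Phi(M)^n$ is uniform on $[0,1]$,
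$$\ln\Phi(\mathbb EM)\ge\mathbb E\ln\Phi(M)=-1/n\ge\ln(1-1/n).$$
Thus $z_n\le2F_n\le z_n+1/z_n$.

The standard expansion $z_n^2=2\ln n-\ln\ln n+O(1)$ gives the formula for $F_n^2$. The formula for $A_n/F_n$ then follows from Theorem 1, which is proved in Sections 4 and 5.

### 3.3 Strict separation for every $n$

The first round alone shows $A_n\ge1/2$. Fix $a>2A_n$ and a learner that always has $R_t\le a\sqrt t$.

Consider any history of length $t$, and let $g\ge0$ be the gap between the two largest coordinates of $G_t$. The adversary could continue for $s=\lfloor t/(2a^2)\rfloor$ rounds, giving opposite fair signs to these two experts and zero to the others. The learner's expected gain in these rounds would be zero. A simple random walk of length $s$ has expected absolute value at least $\sqrt{s/2}$. Therefore
$$R_t-g+\sqrt{s/2}\le a\sqrt{t+s}\le a\sqrt t+\frac{\sqrt t}{4a},$$
and so
$$R_t\le a\sqrt t-\frac{\sqrt t}{4a}+g+1. \tag{4}$$

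Now suppose the horizon $T$ is known, and fix $\delta>0$. Follow the given learner up to time $t=\lfloor T/(1+\delta)\rfloor$, and then switch to the learner of Section 3.1. Taking $m=\max_iG_{t,i}-g/2$ in (3) gives
$$R_T\le R_t+n\,\mathbb E\big(\sqrt{T-t+1}\,Z-g/2\big)_++n(1+\ln T).$$
Use (4) when $g\le\sqrt t/(8a)$, and use $R_t\le a\sqrt t$ otherwise. Letting $T\to\infty$ gives
$$2F_n\le\frac{a+\max\Big\{n\sqrt\delta-\frac1{8a},\ n\,\mathbb E\big(\sqrt\delta\,Z-\frac1{16a}\big)_+\Big\}}{\sqrt{1+\delta}}.$$
By continuity this also holds at $a=2A_n$. As $\delta\downarrow0$ the maximum is $o(\delta)$, so the right side is $a-a\delta/2+o(\delta)$. Hence $F_n<A_n$. ∎

## 4. An unknown horizon: proofs of Theorems 1(a) and 3

### 4.1 The potential

For $t>0$ let $U_t(z)=\sqrt t\,U(z/\sqrt t)$. Then
$$U_t(z)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}\frac{e^{-\eta^2t/2}\cosh(\eta z)-1}{\eta^2}\,d\eta. \tag{5}$$
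Indeed, both sides are even in $z$, equal $-\sqrt t$ at $z=0$, and have second derivative $t^{-1/2}e^{z^2/(2t)}$. Formula (5) remains true at $t=0$ if we set $U_0(0)=0$ and $U_0(z)=+\infty$ for $z\ne0$.

By (5), $U_t(z)=\mathbb EU_T(z+\sqrt{T-t}\,Z)$ whenever $0<t<T$. In the language of [10], this one family is induced from every horizon at once.

Hoeffding's lemma gives $\mathbb E\cosh(\eta(z+\zeta))\le e^{\eta^2/2}\cosh(\eta z)$ for every step $\zeta$. So (5) yields
$$\mathbb EU_t(z+\zeta)\le U_{t-1}(z)\qquad(t\ge1). \tag{6}$$

Fix $v\ge0$ and define
$$f_t(z)=\inf_{y\ge z}\{U_t(y)+I(v)\,y\}.$$
For $y\ge z$ we have $f_t(z+\zeta)\le U_t(y+\zeta)+I(v)(y+\zeta)$. Take expectations, apply (6), and minimize over $y$. This proves (2).

For $t\ge1$ we have $f_t(z)=\sqrt t\,f_1(z/\sqrt t)$, where
$$f_1(z)=\begin{cases}U(z)+I(v)z,&z\ge-v,\\-e^{v^2/2},&z\le-v.\end{cases}$$
So the other assumptions of Section 2 hold for any positive weights $w_i$. Since $f_0(0)=0$, we have $\Psi_0(0)\le0$. Lemma 4 now gives $\Psi_t(G_t)\le H_t$ for all $t$.

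For $y\ge-v$, the tangent to $f_t$ at $y\sqrt t$ gives
$$f_t(z)\ge\big(I(y)+I(v)\big)z-\sqrt t\,e^{y^2/2}\qquad\text{for all }z.$$
Suppose that $y_i\ge-v$ and that the numbers $q_i=w_i(I(y_i)+I(v))$ sum to one. Insert these tangents into the definition of $\Psi_t$. The terms in $m$ cancel, and we obtain
$$2\,\mathrm{Reg}_t(q)=\langle q,G_t\rangle-H_t\le\sqrt t\sum_iw_ie^{y_i^2/2}. \tag{7}$$

### 4.2 Proof of Theorem 1(a)

Put $b=b_n$, $v=b/(n-1)$ and $w_i=1/(I(b)+I(v))$. Apply (7) with $y_i=b$ for a best expert and $y_i=-v$ for all others. This gives
$$R_t\le\sqrt t\;\frac{e^{b^2/2}+(n-1)e^{v^2/2}}{I(b)+I(v)}=b\sqrt t,$$
where the equality is a rearrangement of (1).

Next, evaluate the left side of (1) at $b=2\sqrt{\ln n}$. By the series for $U$ and the inequality $2k-1\le2^k$,
$$U(b)\ge n-2+\ln n,\qquad (n-1)\,U\!\Big(\frac b{n-1}\Big)\ge-(n-1)+\frac{2\ln n}{n-1}.$$
The sum is positive for every $n\ge2$. The left side of (1) is increasing in $b>0$, so $b_n<2\sqrt{\ln n}$.

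It follows from (1) that $U(b_n)=n-1+o(1)$. L'Hôpital's rule gives $U(b)\sim e^{b^2/2}/b^2$ as $b\to\infty$. Hence $b_n^2=2\ln(2n\ln n)+o(1)$. ∎

### 4.3 Proof of Theorem 3

Take $v=0$ and $w_i=c\pi_i$. Given $q$, put $r_i=q_i/\pi_i$ and define $y_i\ge0$ by $I(y_i)=r_i/c$. Since $U\ge-1$, we have $e^{y^2/2}\le1+yI(y)$. So (7) gives
$$2\,\mathrm{Reg}_t(q)\le\sqrt t\,\Big(c+\sum_iq_iy_i\Big).$$
For $y\ge c$ we have $I(y)\ge c\,e^{(y-c)^2/2}$. Hence $y_i\le c+\sqrt{2\ln(1+r_i/c^2)}$ for every $i$. By Jensen's inequality,
$$\sum_iq_i\ln(1+r_i/c^2)=\mathrm{KL}(q\|\pi)+\sum_{i:\,q_i>0}q_i\ln(r_i^{-1}+c^{-2})\le\mathrm{KL}(q\|\pi)+\ln(1+c^{-2}).$$
Concavity of the square root completes the proof. ∎

## 5. The lower bound: proof of Theorem 1(b)

In this section $n$ is large, and $C$ denotes an absolute constant that may change from line to line. Put
$$\lambda=\ln n,\qquad\Gamma=\sqrt{2\lambda+2\ln\lambda}.$$
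We construct a martingale $G_t$ with increments in $\{-1,1\}^n$ and a bounded stopping time $\tau\ge t_0$ such that
$$\mathbb E\max_iG_{\tau,i}\ge(\Gamma-C/\Gamma)\,\mathbb E\sqrt\tau. \tag{8}$$

This suffices. Every learner has $\mathbb EH_\tau=0$, so some outcome has $R_\tau\ge(\Gamma-C/\Gamma)\sqrt\tau$. Since $(\Gamma-C/\Gamma)^2\ge\Gamma^2-2C$, Theorem 1(b) follows.

**The idea.** Give each expert a mixture likelihood ratio, whose value at the relevant times is roughly $\lambda^{-1/2}e^{G_{t,i}^2/(2t)}$. Among $n$ independent experts, one such martingale reaches order $n$. This gives $G_{t,i}^2/t\approx2\lambda+\ln\lambda$, which is short of $\Gamma^2$ by $\ln\lambda$.

The missing term comes from correlation. An event of probability $\lambda^{-1/2}$ on which the game lasts $\lambda$ times longer keeps its weight in $\mathbb E\sqrt\tau$. A sequential test for such an event grows by a factor of order $\sqrt\lambda$ when the event occurs. We correlate the experts so that their likelihood ratios inherit this factor. When the test fails, the game is ended by an expert who inherited the factor from the previous stage.

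### 5.1 A hitting estimate

**Lemma 5.** Let $Y_0=1$, and let $Y_s=Y_{s-1}(1+d_s)$ be a martingale with $|d_s|\le\delta\le\frac12$ and $v\le\mathbb E[d_s^2\mid\text{past}]\le v'$. For $N>1$, let $\sigma$ be the first $s$ with $Y_s\ge N$. Then for every integer $u\ge0$,
$$\frac{1-\sqrt N\,e^{-vu/16}}{(1+\delta)N}\le\mathbb P(\sigma\le u)\le\min\Big\{\frac1N,\ \frac{e^{v'u}}{N^2}\Big\}.$$

*Proof.* The upper bounds are Doob's maximal inequality for $Y$ and for $Y^2$, using $\mathbb EY_u^2\le(1+v')^u$.

For $|d|\le\frac12$ we have $\sqrt{1+d}\le1+d/2-d^2/16$. Hence $\mathbb E\sqrt{Y_u}\le e^{-vu/16}$. On $\{\sigma>u\}$ we have $Y_u\le\sqrt{NY_u}$, and on $\{\sigma\le u\}$ we have $Y_\sigma\le(1+\delta)N$. Therefore
$$1=\mathbb EY_{\sigma\wedge u}\le(1+\delta)N\,\mathbb P(\sigma\le u)+\sqrt N\,e^{-vu/16}.\qquad∎$$

### 5.2 Stages and tests

Set $\rho=32$ and $\beta=\rho^4=2^{20}$. Let $L$ be the largest integer with $\rho^{4L+1}\le\sqrt{\lambda/80}$. For large $n$ we have $L\ge1$. Put $h=4L+1$ and $K=\lceil\ln\lambda\rceil+1$. Then
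$$\sqrt\lambda/C\le\rho^h=\rho\beta^L\le\sqrt{\lambda/80}. \tag{9}$$

Choose an integer $T_0\ge\max\{t_0,20\lambda^2\}$, and define
$$T_k=T_0\,\rho^{2hk},\qquad t_{k,j}=T_k\,\rho^{2j}.$$
*Stage* $k$ consists of the rounds in $(T_k,T_{k+1}]$. For $0\le j<h$, *epoch* $(k,j)$ consists of the rounds in $(t_{k,j},t_{k,j+1}]$. All processes below run until time $T_{K+1}$, whatever the value of $\tau$.

Let $\xi=(\xi_t)$ be a sequence of independent fair signs. For $1\le k<K$ and $0\le l<L$, *test* $(k,l)$ runs in epoch $(k,l)$. Its value starts at $1$ and is multiplied in round $t$ by $1+a_{k,l}\xi_t$, where
$$a_{k,l}=\frac{\rho^{l/2}}{\sqrt{t_{k,l}}}.$$
The test stops and *passes* as soon as its value is at least $\beta$. It *fails* if this has not happened by the end of the epoch. Different tests use disjoint rounds and are therefore independent.

We have $a_{k,l}\le2^{-l-3}$. The epoch has length $1023\,\rho^l/a_{k,l}^2$, and $\sqrt\beta\,e^{-1023\rho^l/16}\le2^{-l-3}$. So Lemma 5 gives
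$$\frac{1-2^{-l-2}}\beta\le\mathbb P(\text{test }(k,l)\text{ passes})\le\frac1\beta. \tag{10}$$
For $1\le k<K$, say that stage $k$ *passes* if all $L$ of its tests pass. By (10),
$$\mathbb P(\text{stage }k\text{ passes})\ge\tfrac12\beta^{-L}=16\,\rho^{-h}. \tag{11}$$
By convention, stage $K$ does not pass.

### 5.3 The experts' gains

Fix three disjoint pools of $\lfloor n/3\rfloor$ experts each. For $2\le k\le K$ and $0\le j<h$, *team* $(k,j)$ is a set of $n_j=\lfloor2^{-j-3}n\rfloor$ experts from pool $k\bmod3$. Teams with the same $k$ are disjoint, which is possible because $\sum_jn_j\le n/4$.

Team $(k,j)$ is *active* in the rounds $(T_{k-2},t_{k,j+1}]$. No expert belongs to two active teams at once.

Fix a team $(k,j)$, and suppress these indices in the notation. Put
$$\eta=\sqrt{\frac\lambda{20\,t_{k,j}}}\le\frac1{10}.$$
Let $\alpha_t=a_{k-1,l}$ if a test $(k-1,l)$ with $l\ge2j$ is running in round $t$, and let $\alpha_t=0$ otherwise. Thus $\alpha_t$ is determined by $\xi_1,\dots,\xi_{t-1}$. For $l\ge2j$, (9) gives
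$$\frac{a_{k-1,l}}\eta=\rho^{\,h+j-l/2}\sqrt{20/\lambda}\le\frac12 .$$
So $0\le\alpha_t\le\eta/2$.

For each member $i$ of the team, define
$$S_{t,i}=\frac1\eta\int_\eta^{2\eta}\prod_{T_{k-2}<s\le t}(1+y\,x_{s,i})\,dy .$$
Then $S_{t,i}=S_{t-1,i}(1+\theta_{t,i}x_{t,i})$, where $\theta_{t,i}\in[\eta,2\eta]$ is a weighted average of $y$. It depends only on the earlier gains of expert $i$.

While the team is active, draw $x_{t,i}\in\{-1,1\}$ with mean
$$\alpha_t\,\xi_t/\theta_{t,i},$$
using fresh independent randomness for each pair $(t,i)$. This mean has absolute value at most $\frac12$. Experts who are in no active team receive independent fair signs.

Let $\mathcal F_t$ be generated by $(\xi_s,x_s)_{s\le t}$. The sign $\xi_t$ is fair and independent of $\mathcal F_{t-1}$, so $\mathbb E[x_t\mid\mathcal F_{t-1}]=0$. Thus $G_t$ is a martingale, and each of its coordinates is a simple random walk.

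Finally, put
$$D_t=\prod_{T_{k-2}<s\le t}(1+\alpha_s\xi_s),\qquad Y_{t,i}=\frac{S_{t,i}}{D_t},\qquad N_j=\frac{n_j}{32}.$$
Team $(k,j)$ *scores* in round $t$ if $t$ lies in epoch $(k,j)$ and $Y_{t,i}\ge N_j$ for some member $i$. Since $2^h\le\sqrt\lambda$, for large $n$ we have $n_j\ge2^{-j-4}n$ and $\sqrt n\le N_j\le n$.

**Lemma 6.** Condition on the whole sequence $\xi$. Then the teams of a given stage score independently, and the probability that a given team never scores is at most $1/\beta$.

*Proof.* Given $\xi$, the gain sequences of different experts are independent. This proves the independence claim.

For a member $i$ we have $Y_{t,i}=Y_{t-1,i}(1+d_t)$, where
$$d_t=\frac{\theta_{t,i}x_{t,i}-\alpha_t\xi_t}{1+\alpha_t\xi_t}.$$
Given $\xi$ and the past, $d_t$ has mean zero and variance
$$\frac{\theta_{t,i}^2-\alpha_t^2}{(1+\alpha_t\xi_t)^2}\in\big[\tfrac12\eta^2,\ 5\eta^2\big].$$
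Also $|d_t|\le\frac12$. So Lemma 5 applies conditionally on $\xi$, with $N=N_j$.

At most $t_{k,j}$ active rounds precede epoch $(k,j)$, and $5\eta^2t_{k,j}=\lambda/4$. Hence $Y_{\cdot,i}$ reaches $N_j$ before this epoch with probability at most $n^{1/4}/N_j^2\le n^{-1/4}/N_j$.

At least $512\,t_{k,j}$ active rounds have elapsed by the end of the epoch, and $\frac1{16}\cdot\frac12\eta^2\cdot512\,t_{k,j}=0.8\lambda$. Hence $Y_{\cdot,i}$ reaches $N_j$ by then with probability at least $\frac23(1-n^{-0.3})/N_j$.

For large $n$, each member therefore reaches $N_j$ during the epoch with probability at least $1/(2N_j)$. The team never scores with probability at most $\exp(-n_j/(2N_j))=e^{-16}\le1/\beta$. ∎

**Lemma 7.** If stage $k-1$ passes and team $(k,j)$ scores in round $t$, then
$$\Gamma\sqrt t-\max_iG_{t,i}\le\frac{C(j+1)\sqrt t}\Gamma+\Gamma\sqrt{T_{k-2}}+\|G_{T_{k-2}}\|_\infty .$$

*Proof.* Let $i$ be a member with $Y_{t,i}\ge N_j$. Put $u=t-T_{k-2}$ and $g=G_{t,i}-G_{T_{k-2},i}$. Note that $\frac12t_{k,j}\le u\le1024\,t_{k,j}$.

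The number $D_t$ is the product of the final values of the tests $(k-1,l)$ with $2j\le l<L$. All of these passed, so $D_t\ge\beta^{\max(L-2j,0)}$. By (9),
$$\ln S_{t,i}\ge\ln N_j+\ln D_t\ge\lambda+\tfrac12\ln\lambda-C(j+1). \tag{12}$$

To bound $S_{t,i}$ from above, substitute $y=\tanh r$ in its definition. The product becomes $e^{rg}/(\cosh r)^u$, with $0\le r\le3\eta$ and $dy\le dr$. Since $S_{t,i}\ge N_j>1$, we must have $g>0$.

We have $\ln\cosh r\ge r^2/2-r^4/12$, and $ur^4/12\le18\lambda^2/t_{k,j}\le1$. Therefore
$$S_{t,i}\le\frac e\eta\int_{\mathbb R}e^{rg-ur^2/2}\,dr=\frac e\eta\sqrt{\frac{2\pi}u}\,e^{g^2/(2u)}\le\frac C{\sqrt\lambda}\,e^{g^2/(2u)} .$$
Together with (12), this gives $g^2/u\ge\Gamma^2-C(j+1)$. As $g>0$, it follows that
$$g\ge\Big(\Gamma-\frac{C(j+1)}\Gamma\Big)\sqrt u .$$
The lemma now follows from $\sqrt t-\sqrt{T_{k-2}}\le\sqrt u\le\sqrt t$ and $G_{t,i}\ge g-\|G_{T_{k-2}}\|_\infty$. ∎

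### 5.4 The stopping time

Let $\kappa\in\{1,\dots,K\}$ be the first stage that does not pass. If $\kappa=1$, put $\tau=T_2$.

If $\kappa=k\ge2$, let $l$ be the index of the first failed test in stage $k$, with $l=-1$ when $k=K$. Let $\tau$ be the first round in which a team $(k,j)$ with $j>l$ scores, and let $J$ be that index $j$. If no such team scores, put $\tau=T_{k+1}$ and $J=h$.

The failure of a test is known at the end of its epoch. So $\tau$ is a stopping time, and $T_0\le\tau\le T_{K+1}$.

Let $P_k=\mathbb P(\kappa\ge k)$ and $W_k=P_k\sqrt{T_k}$. By (11) and independence, $W_{k+1}\ge16W_k$ for $1\le k<K$. Consequently,
$$\sum_{k=1}^KW_k\le2W_K,\qquad\lambda^2\sqrt{T_1}\le16^{K-1}W_1\le W_K\le\mathbb E\sqrt\tau. \tag{13}$$

We claim that, for $2\le k\le K$ and $0\le j\le h$,
$$\mathbb P(\kappa=k,\,J=j)\le(j+1)\,\beta^{1-j}P_k. \tag{14}$$
Suppose first that $k<K$. The event requires two things for some $0\le l<j$.

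- Stages $1,\dots,k-1$ pass, and the first $l$ tests of stage $k$ pass. This depends only on $\xi$ and has probability at most $P_k\beta^{-l}$, by (10).
- Teams $(k,l+1),\dots,(k,j-1)$ never score. Given $\xi$, this has probability at most $\beta^{-(j-l-1)}$, by Lemma 6.

Summing over $l$ proves (14) for $k<K$. For $k=K$, Lemma 6 directly gives the bound $P_K\beta^{-j}$.

### 5.5 Proof of (8)

Let $\Delta=\Gamma\sqrt\tau-\max_iG_{\tau,i}$ and
$$B=\sum_{k=0}^{K+1}\Big(\|G_{T_k}\|_\infty-2\sqrt{\lambda T_k}\Big)_+ .$$
Then $\|G_{T_k}\|_\infty\le2\Gamma\sqrt{T_k}+B$ for $0\le k\le K+1$.

Hoeffding's inequality gives, for every $T\le T_{K+1}$ and every $i$,
$$\mathbb E\big(|G_{T,i}|-2\sqrt{\lambda T}\big)_+\le2\int_{2\sqrt{\lambda T}}^\infty e^{-z^2/(2T)}\,dz\le\frac{\sqrt T}{n^2}.$$
Since $\rho^{hK}\le\lambda^{K/2}=n^{o(1)}$, for large $n$ we get
$$\mathbb EB\le\frac{(K+2)\,\rho^{hK}\sqrt{T_1}}n\le\sqrt{T_1}.$$

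We bound $\Delta$ in three cases, using (9) and its consequence $\Gamma^2\le C\rho^{2h}$.

1. If $\kappa=1$, then
$$\Delta\le3\Gamma\sqrt{T_2}+B\le C\lambda\sqrt{T_1}+B.$$

2. If $\kappa=k\ge2$ and $J=j<h$, then stage $k-1$ passed and $\sqrt\tau\le\rho^{j+1}\sqrt{T_k}$. Lemma 7 gives
$$\Delta\le\Big(\frac{C(j+1)\rho^{j+1}}\Gamma+3\Gamma\rho^{-2h}\Big)\sqrt{T_k}+B\le\frac{C\rho^{3j}\sqrt{T_k}}\Gamma+B.$$

3. If $\kappa=k\ge2$ and $J=h$, then
$$\Delta\le3\Gamma\rho^h\sqrt{T_k}+B\le\frac{C\rho^{3h}\sqrt{T_k}}\Gamma+B.$$

Now take expectations and use (14). Since $\beta=\rho^4$,
$$\mathbb E\Delta\le C\lambda\sqrt{T_1}+\frac C\Gamma\sum_{k=2}^KW_k\sum_{j\ge0}(j+1)\rho^{-j}.$$
By (13), both terms are at most $(C/\Gamma)\,\mathbb E\sqrt\tau$. This proves (8) and completes the proof of Theorem 1. ∎

## 6. Remarks

**A martingale inequality.** Let $c_n$ be the best constant in $\mathbb E\|X_\tau\|_\infty\le c_n\,\mathbb E\sqrt\tau$, taken over bounded stopping times and martingales that start at zero and have increments in $[-1,1]^n$. Harvey, Liaw and Portella [9] determined its leading order, $\sqrt{2\ln n}$.

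Theorem 1(a), applied to the $2n$ experts $\pm X_i$, gives $c_n\le b_{2n}$ by optional stopping. Inequality (8) gives a matching lower bound. Hence $c_n^2=2\ln n+2\ln\ln n+O(1)$.

**What remains open.** The $O(1)$ term in $A_n^2$ is not determined, and neither is the exact value of $A_n$ for any $n\ge3$. The constants in Section 5 are not optimized, and Theorem 1(b) is informative only for extremely large $n$. The upper bounds and the strict inequality $A_n>F_n$ hold for every $n\ge2$.
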